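\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mintri}{\mathit{MinTri}}
\newcommand{\Flip}{\mathsf{Flip}}
\newcommand{\Prune}{\mathsf{Prune}}
\newcommand{\Enum}{\mathsf{EnumMinTri}}
\newcommand{\sat}{\mathsf{saturate}}
\newcommand{\bags}{\mathrm{bags}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Done}{\mathcal{P}}

\title{Enumerating Minimal Triangulations via Elimination Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a short proof of the theorem of Carmeli, Kenig, Kimelfeld and
Kr\"oll that enumerating the minimal triangulations of a graph takes
incremental polynomial time. The proof gives polynomial delay, and the only
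result it assumes is the textbook description of chordal graphs by perfect
elimination orderings. We use the flip algorithm of Brosse, Limouzy and Mary,
and replace its analysis with one observation about the first node at which a
graph has an edge that a chordal target lacks. This observation shows both
that every answer is reached and that every printed triangulation is minimal.
The same guarantee follows for proper tree decompositions.
\end{abstract}

\section{Introduction}

Algorithms for join evaluation, constraint satisfaction and probabilistic
inference often run over a \emph{tree decomposition} of a graph, and their
cost depends heavily on which decomposition they are given. Since
applications disagree on what makes a decomposition good, Carmeli, Kenig,
Kimelfeld and Kr\"oll~\cite{CKKK} proposed to enumerate the non-redundant
(\emph{proper}) ones and leave the choice to the application. This task comes
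down to enumerating the \emph{minimal triangulations} of the graph, that is,
its inclusion-minimal chordal supergraphs. Their main result is that this can
be done in \emph{incremental polynomial time}.

Their proof goes through minimal separators. It combines the correspondence
of Parra and Scheffler~\cite{PS}, the separator enumeration of Berry et
al.~\cite{BBC}, and a new algorithm for the maximal independent sets of a
succinctly represented graph.

The simplest earlier proof that we know of is due to Brosse, Limouzy and
Mary~\cite[Section~3]{BLM}, and it achieves \emph{polynomial delay}. They move
between answers by \emph{flips}: delete an added edge, turn the common
neighbors of its endpoints into a clique, and prune the result until it is
minimal. A case analysis of chordless cycles shows that flips preserve
chordality. The rest of their proof builds on the sandwich lemma of Rose,
Tarjan and Lueker~\cite{RTL}, by which one can pass between two nested chordal
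graphs one edge at a time while staying chordal. That lemma justifies the
pruning. It also attaches to every answer a canonical ordering of its
non-edges, which describes a chain of chordal graphs descending from the
complete graph. They define a proximity between answers from these orderings,
show that a flip increases it, and apply the \emph{proximity search} theorem
of Conte and Uno~\cite{CU}.

In this paper we keep their algorithm and give it a more direct proof. To
reach a target $f$ from a triangulation $h$, fix a perfect elimination
ordering of $f$, and let $x$ be the first node that has an edge $xy$ in $h$
but not in $f$. A common neighbor of $x$ and $y$ cannot precede $x$, since
eliminating it would force $xy$ into $f$. Hence, flipping $xy$ removes an
unwanted edge at $x$ and adds edges only among later nodes. This is
lexicographic progress towards $f$, and it is the whole reachability argument.
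It needs no chain of chordal graphs, no ordering of non-edges, no proximity
search and no sandwich lemma. In fact, the dependency is reversed: the pruning
criterion of Rose et al.\ follows from the same observation in a few lines. We
also replace the analysis of chordless cycles by writing down an elimination
ordering of the flipped graph. Measuring progress along an ordering of the
target is an idea that Schwikowski and Speckenmeyer~\cite{SS} used, with
topological orderings, for minimal feedback sets.

Section~\ref{sec:prelim} fixes the terminology and states the one theorem that
the proof assumes. Section~\ref{sec:enum} gives the algorithm and the complete
proof. We derive the consequence for proper tree decompositions in
Section~\ref{sec:proper}, and close in Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

All graphs are simple and undirected. The input graph and the graphs derived
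from it share one set $V$ of $n\geq 1$ nodes, so we identify each of them with
its set of edges and write, for example, $g\subseteq h$ and $h\setminus g$. A
\emph{clique} is a possibly empty set of pairwise adjacent nodes. To
\emph{saturate} a set of nodes is to add the edges needed to make it a clique.
For an edge $xy$ of a graph $h$, we write $C_h(xy)$ for the set of nodes that
are adjacent in $h$ to both $x$ and $y$.

\subsection{Chordality and Triangulation}

A graph is \emph{chordal} if it has no induced cycle on four or more nodes. A
\emph{triangulation} of $g$ is a chordal graph $h\supseteq g$, and it is
\emph{minimal} if it strictly contains no triangulation of $g$. The minimal
triangulations of $g$ form the set $\mintri(g)$.

Given a linear ordering of $V$, the \emph{later neighbors} of a node are those
of its neighbors that come after it. The ordering is a \emph{perfect
elimination ordering} (\emph{PEO}) if the later neighbors of every node form a
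clique.

\begin{theorem}[Dirac~\cite{Dirac}, Fulkerson and Gross~\cite{FG},
Rose~\cite{Rose}]\label{thm:peo}
A graph is chordal if and only if it has a PEO. Moreover, for every clique $K$
of a chordal graph, some PEO lists the nodes of $K$ last.
\end{theorem}

\subsection{Enumeration}

An enumeration algorithm prints each answer for its input exactly once. Its
\emph{delays} are the time before the first answer, the times between
consecutive answers, and the time from the last answer to termination.
Following Johnson et al.~\cite{JYP}, the algorithm has \emph{polynomial delay}
if all delays are polynomial in the input size. It runs in \emph{incremental
polynomial time} if each delay is polynomial in the input size plus the number
of answers already printed. The first guarantee implies the second.

\section{Enumerating Minimal Triangulations}\label{sec:enum}

This section is devoted to the following theorem.

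\begin{theorem}\label{thm:main}
There is an algorithm that, on input $g$, enumerates $\mintri(g)$ with
polynomial delay, and hence in incremental polynomial time.
\end{theorem}

\subsection{Algorithm Description}

For an edge $xy$ of a graph $h$, let $\Flip(h,xy)$ be the graph obtained from
$h$ by deleting $xy$ and saturating $C_h(xy)$. Figure~\ref{fig:alg} shows the
algorithm of Brosse et al.~\cite{BLM}, with all choices left arbitrary. The
procedure $\Prune$ performs flips that add no edge, for as long as it can. The
algorithm $\Enum$ holds the printed answers in $\Done$ and the pending ones in
$\Q$. It processes an answer $h$ by flipping each edge of $h\setminus g$
separately and pruning the outcome.

\begin{figure}[ht]
\centering
\begin{minipage}{0.82\linewidth}
\hrule\smallskip
\centerline{\textbf{Algorithm} $\Prune(g,h)$}
\smallskip\hrule\smallskip
\begin{algorithmic}[1]
\WHILE{there is $xy\in h\setminus g$ such that $C_h(xy)$ is a clique of $h$}
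\STATE $h:=h\setminus\{xy\}$
\ENDWHILE
\STATE \textbf{return} $h$
\end{algorithmic}
\smallskip\hrule\smallskip
\centerline{\textbf{Algorithm} $\Enum(g)$}
\smallskip\hrule\smallskip
\begin{algorithmic}[1]
\STATE $\Q:=\{\Prune(g,\text{the complete graph on }V)\}$
\STATE $\Done:=\emptyset$
\WHILE{$\Q\neq\emptyset$}
\STATE move some $h$ from $\Q$ to $\Done$, and \textbf{print} $h$
\FORALL{$xy\in h\setminus g$}
\STATE $h':=\Prune(g,\Flip(h,xy))$
\IF{$h'\notin\Q\cup\Done$}
\STATE $\Q:=\Q\cup\{h'\}$
\ENDIF
\ENDFOR
\ENDWHILE
\end{algorithmic}
\smallskip\hrule
\end{minipage}
\caption{Enumerating $\mintri(g)$ by flipping and pruning}\label{fig:alg}
\end{figure}

For example, let $g$ be the complete bipartite graph with sides $\{1,2,3\}$
and $\{4,5,6\}$, and let $h$ be obtained by saturating the first side.
Flipping the edge $12$ saturates $\{3,4,5,6\}$. Pruning then deletes $13$ and
$23$, which leaves the triangulation that saturates the second side.

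\subsection{Correctness and Efficiency}

We begin with a direct proof of a lemma of Brosse et al.~\cite[Lemma~8]{BLM}.

\begin{lemma}\label{lem:flip}
If $h$ is chordal and $xy\in h$, then $\Flip(h,xy)$ is chordal.
\end{lemma}

\begin{proof}
Let $B=C_h(xy)\cup\{x,y\}$, and take a PEO of $h$ that lists $x$ and $y$ last.
The later neighbors of a node in $C_h(xy)$ form a clique that contains $x$ and
$y$, so they lie in $B$. Hence, every node outside $B$ precedes all of its
neighbors in $B$.

Move $B$ to the end of the ordering, with $x$ first among its nodes. The
result is a PEO of $\Flip(h,xy)$. Indeed, a node outside $B$ has the same
later neighbors as before; they do not include both $x$ and $y$, so they
remain a clique. The later neighbors of a node in $B$ lie in
$B\setminus\{x\}$, which is a clique after the flip.
\end{proof}

The next lemma is the core of the proof. Its first part will show that all
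answers are reached, and its second part that pruning is correct.

\begin{lemma}\label{lem:first}
Let $f$ be a chordal graph with a fixed PEO, and let $h$ be a graph with
$h\not\subseteq f$. Let $x$ be the first node incident to an edge of
$h\setminus f$, and let $Y=\{y\mid xy\in h\setminus f\}$.
\begin{enumerate}
\item For every $y\in Y$, all nodes of $C_h(xy)$ come after $x$.
\item If $h$ is chordal and $f\subseteq h$, then $C_h(xy)$ is a clique of $h$
for some $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part~1, suppose that $c\in C_h(xy)$ precedes $x$. By the choice of $x$,
the edges $cx$ and $cy$ belong to $f$, and $y$ comes after $x$. So $x$ and $y$
are later neighbors of $c$ in $f$. Then $xy\in f$, contradicting $y\in Y$.

For Part~2, let $K$ be the set of later neighbors of $x$ in $f$. It is a
clique of $f$, hence of $h$, and it is disjoint from $Y$. Every neighbor of
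$x$ in $h$ that comes after $x$ lies in $K\cup Y$, so Part~1 gives
$C_h(xy)\subseteq K\cup Y$ for all $y\in Y$. Now take a PEO of $h$ that lists
$K$ last, and let $y$ be the first node of $Y$ in it. In this PEO, all nodes
of $C_h(xy)$ are later neighbors of $y$, so they form a clique of $h$.
\end{proof}

Part~2 gives the pruning criterion of Rose et al.~\cite{RTL}.

\begin{corollary}\label{cor:prune}
If $h$ is a triangulation of $g$, then $\Prune(g,h)$ returns a minimal
triangulation of $g$ that is contained in $h$.
\end{corollary}

\begin{proof}
Each deletion is a flip of an edge outside $g$, so $h$ remains a triangulation
of $g$ by Lemma~\ref{lem:flip}. As long as $h$ strictly contains a
triangulation $f$ of $g$, Part~2 of Lemma~\ref{lem:first} supplies an edge of
$h\setminus f\subseteq h\setminus g$ that satisfies the loop condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
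By Lemma~\ref{lem:flip} and Corollary~\ref{cor:prune}, only minimal
triangulations enter $\Q$. None enters twice, so $\Enum(g)$ terminates, having
printed exactly once every graph that entered $\Q$.

Let $f\in\mintri(g)$, and fix a PEO $v_1,\dots,v_n$ of $f$. For a graph $h$,
let $s(h)$ be the vector whose $i$th entry is the number of edges of
$h\setminus f$ incident to $v_i$. Among the printed graphs, choose $h$ with
$s(h)$ lexicographically smallest. Suppose that $h\not\subseteq f$, and take
$x$ and any $y\in Y$ as in Lemma~\ref{lem:first}. Since $g\subseteq f$, we
have $xy\in h\setminus g$, and so $h'=\Prune(g,\Flip(h,xy))$ is printed as
well. The flip deletes $xy$, and by Part~1 of the lemma it adds no edge at $x$
or at an earlier node. Pruning only deletes edges. Thus $s(h')$ is
lexicographically smaller than $s(h)$, a contradiction. Therefore
$h\subseteq f$, and $h=f$ because $f$ is minimal. So $f$ is printed.

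It remains to bound the delay. A call to $\Prune$ makes $O(n^2)$ deletions,
each found with $O(n^2)$ clique tests. Storing the adjacency matrices of
$\Q\cup\Done$ in a trie, we can look up or insert a graph in $O(n^2)$ steps.
Every iteration of the main loop prints an answer and performs $O(n^2)$ flips,
calls to $\Prune$ and trie operations. Hence, all delays are polynomial
in~$n$.
\end{proof}

\section{Enumerating the Proper Tree Decompositions}\label{sec:proper}

Carmeli et al.~\cite{CKKK} transfer their result from triangulations to tree
decompositions. For completeness, we prove this transfer as well.

\subsection{Proper Tree Decompositions}

A \emph{tree decomposition} $d$ of $g$ is a tree whose nodes are labeled by
subsets of $V$, called \emph{bags}, such that every edge of $g$ lies in a bag,
and the bags that contain any given node of $V$ form a nonempty subtree. We
identify decompositions that differ only in the names of the tree nodes. Let
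$\bags(d)$ be the multiset of bags, and let $\sat(g,d)$ be the result of
saturating all of them in $g$. Write $d'\sqsubseteq d$ if each bag of $d'$ is
a subset of a bag of $d$. The decomposition $d$ is \emph{proper} if
$\bags(d)\subseteq\bags(d')$, as multisets, for every tree decomposition
$d'\sqsubseteq d$ of $g$.

A \emph{clique tree} of a graph is a tree decomposition whose bags are the
maximal cliques, each occurring once. We use the following classical facts.

\begin{theorem}[Fulkerson and Gross~\cite{FG}, Gavril~\cite{Gavril}; see
also~\cite{BP}]\label{thm:trees}
\leavevmode
\begin{enumerate}
\item If $d$ is a tree decomposition of $g$, then every clique of $g$ lies in
a bag of $d$, and $\sat(g,d)$ is chordal.
\item A chordal graph has a clique tree. It has at most $n$ maximal cliques,
and they can be found in polynomial time.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:proper}
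The proper tree decompositions of $g$ are the clique trees of the graphs in
$\mintri(g)$.
\end{lemma}

\begin{proof}
Let $d$ be proper. Take $h\in\mintri(g)$ with $h\subseteq\sat(g,d)$, and a
clique tree $d'$ of $h$. Since $d$ is a tree decomposition of $h$, every
maximal clique of $h$ lies in a bag of $d$, that is, $d'\sqsubseteq d$. As $d$
is proper, its bags are distinct maximal cliques of $h$, and by
$d'\sqsubseteq d$ none is missing.

Conversely, let $d$ be a clique tree of $h\in\mintri(g)$, and let
$d'\sqsubseteq d$ be a tree decomposition of $g$. The bags of $d'$ are cliques
of $h$, so $\sat(g,d')\subseteq h$, with equality since $h$ is minimal. Thus
$d'$ is a tree decomposition of $h$. Every maximal clique of $h$ then lies in
a bag of $d'$, and must equal that bag. Hence $\bags(d)\subseteq\bags(d')$.
\end{proof}

\subsection{Enumeration}

\begin{corollary}
There is an algorithm that, on input $g$, enumerates the proper tree
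decompositions of $g$ with polynomial delay.
\end{corollary}

\begin{proof}
Every $h\in\mintri(g)$ has a clique tree, and a clique tree determines $h$. By
Theorem~\ref{thm:main} and Lemma~\ref{lem:proper}, it suffices to enumerate
the clique trees of one chordal graph $h$ with polynomial delay.

We use their standard description as spanning trees (see~\cite{BP}). Join
every two maximal cliques $A$ and $B$ of $h$ by a link of weight $|A\cap B|$.
If a node $v$ lies in $k_v$ maximal cliques, then a spanning tree has at most
$k_v-1$ links among these cliques, with equality exactly when they form a
subtree. So every spanning tree weighs at most $\sum_v(k_v-1)$, and the clique
trees are the ones that attain this bound. Branch on the $O(n^2)$ links in
turn, including or excluding each. Enter a branch only if some spanning tree
consistent with the decisions attains the bound, which Kruskal's algorithm
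tests in polynomial time. Every branch entered leads to an answer, so the
delay is polynomial.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

We showed that two short lemmas on perfect elimination orderings suffice for
enumerating the minimal triangulations of a graph with polynomial delay. The
proof allows the complete graph in the first line of $\Enum$ to be replaced by
the output of any triangulation heuristic, and $\Prune$ by any polynomial-time
procedure that satisfies Corollary~\ref{cor:prune}. Like the algorithm of
Carmeli et al.~\cite{CKKK}, $\Enum$ stores its answers and may use exponential
space. Brosse et al.~\cite[Section~4]{BLM} reduce the space to polynomial by a
further argument that relies on their canonical orderings. We have not
addressed that strengthening, and it would be interesting to know whether
elimination orderings can simplify it too.

\end{document}
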